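\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\SSS}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Least energy normalized solutions on compact graphs]{Short proofs of existence, uniqueness and non-uniqueness of least energy normalized solutions on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the theorems of Dovetta and Guo on least energy normalized solutions of the nonlinear Schr\"odinger equation on compact metric graphs. Existence and non-uniqueness of nodal solutions follow from one minimization, carried out jointly in the frequency and in an arbitrary sign-changing function. This also removes the symmetry assumption from their result on dumbbell graphs. Uniqueness of energy ground states on the interval, known for $p$ close to $2$, follows from a Riccati equation and the Cauchy--Schwarz inequality, in the explicit range $2<p\le 26/7$.
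\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected compact metric graph, $p>2$ and $\mu>0$. We consider the problem
\begin{equation}\label{nls}
\begin{cases}
u''+|u|^{p-2}u=\lambda u&\text{on the edges of }\G,\\
u\text{ is continuous and satisfies Kirchhoff conditions}&\text{at the vertices of }\G,\\
\|u\|_2^2=\mu,
\end{cases}
\end{equation}
in which the frequency $\lambda\in\R$ is unknown. The energy and the action are
\[
E_p(u):=\tfrac12\|u'\|_2^2-\tfrac1p\|u\|_p^p,\qquad J_{p,\lambda}(u):=E_p(u)+\tfrac\lambda2\|u\|_2^2,
\]
and the first two lines of \eqref{nls} are equivalent to $J'_{p,\lambda}(u)=0$ in $H^1(\G)$. An \emph{energy ground state} minimizes $E_p$ among all functions of mass $\|u\|_2^2=\mu$. A \emph{least energy nodal normalized solution} is a sign-changing solution of \eqref{nls} attaining
\[
\EE^{nod}_p(\mu):=\inf\{E_p(u): u\text{ changes sign and solves \eqref{nls} for some }\lambda\}.
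\]
With $u^+=\max(u,0)$ and $u^-=\min(u,0)$, a \emph{nodal action ground state} at frequency $\lambda$ is a minimizer of $J_{p,\lambda}$ on
\[
\NN^{nod}_{p,\lambda}:=\{u\in H^1(\G): u^\pm\neq0,\ J'_{p,\lambda}(u)u^\pm=0\}.
\]

Minimization on this set goes back to \cite{CCN,BW}. De Coster, Dovetta, Galant and Serra \cite{DDGS} used it to find nodal normalized solutions on bounded domains, by studying the least nodal action as a function of $\lambda$. Their method was recently put in abstract form by Jeanjean and Oitaben Santos \cite{JO}. For energy ground states, the duality between action and energy is due to \cite{DST}, and non-uniqueness on graphs for $p$ close to $6$ to \cite{D}. Building on \cite{DDGS,D}, Dovetta and Guo \cite{DG} proved five theorems on \eqref{nls}. We state them with the numbering of \cite{DG}, the third and the fifth in a stronger form, and we prove all five.

\medskip
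We count pendants by vertices of degree one, so that an interval has two. Let $\mu_\R=\sqrt3\pi/2$, $\mu_{\R^+}=\mu_\R/2$, and
\[
\mu_\G^{nod}:=\begin{cases}
2\mu_{\R^+}&\text{if $\G$ has two or more pendants},\\
\mu_{\R^+}+\mu_\R&\text{if $\G$ has one pendant},\\
2\mu_\R&\text{if $\G$ has none}.
\end{cases}
\]

\begin{theorem}\label{T1}
Suppose that
\begin{itemize}
\item[(i)] $2<p<6$ and $\mu>0$, or
\item[(ii)] $p=6$ and $0<\mu<\mu_\G^{nod}$, or
\item[(iii)] $p=6$, $\mu=\mu_\G^{nod}$ and $\EE_6^{nod}(\mu_\G^{nod})<0$.
\end{itemize}
Then $\EE_p^{nod}(\mu)$ is attained. If $u$ attains it and has frequency $\lambda$, then $u$ is a nodal action ground state at frequency $\lambda$, and every nodal action ground state at that frequency is a least energy nodal normalized solution of mass $\mu$.
\end{theorem}

\begin{theorem}\label{T2}
If $\EE_6^{nod}(\mu_\G^{nod})<0$, there is $p_\G\in(2,6)$ such that, for each $p\in[p_\G,6)$, some mass $\mu_p>0$ carries two least energy nodal normalized solutions with different frequencies.
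\end{theorem}

We keep from \cite{DDGS,DG} the idea of minimizing a nodal action level minus $\lambda\mu/2$. We define the level, however, through a functional on \emph{all} sign-changing functions. This functional is explicit and $C^1$ in $\lambda$, so the mass constraint is just the vanishing of its $\lambda$-derivative at a minimum. No Lipschitz bound or Dini derivative of the level is needed, and no spectral theory. A pointwise inequality replaces the analysis of nodal regions and the asymptotic expansions that \cite{DG} takes from \cite{D}. Theorem \ref{T2} then follows from the non-convexity of the level, which is also the mechanism behind \cite{D}. We do not need to follow masses and multipliers as $p$ and $\mu$ vary.

In this formulation the hypothesis of Theorem \ref{T2} can be checked on a test function, without constructing a solution.

\begin{theorem}\label{T3}
Let $\G$ have no pendant, and let $e_1,e_2$ be two edges of length $\ell$ issuing from a common vertex. Suppose that the other end of $e_i$ carries a subgraph $\G_i$ having no further contact with the rest of $\G$. If $\ell\ge5\max(|\G_1|,|\G_2|)$, then $\EE_6^{nod}(\mu_\G^{nod})<0$, so that Theorem \ref{T2} applies.
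\end{theorem}

In \cite{DG} this is proved for large $\ell$ when $\G_1$ and $\G_2$ are identical, and the extension to unequal subgraphs is left open. The last two results concern the interval.

\begin{theorem}\label{T4}
Let $\G=[0,1]$, $2<p<6$ and $\mu>0$. The least energy nodal normalized solution of mass $\mu$ is unique up to sign.
\end{theorem}

\begin{theorem}\label{T5}
Let $\G=[0,1]$, $2<p\le26/7$ and $\mu>0$. The energy ground state of mass $\mu$ is unique up to a constant phase and the reflection $x\mapsto1-x$.
\end{theorem}

The proof of Theorem \ref{T4} in \cite{DG} is already elementary, and we only abridge it. Theorem \ref{T5} is proved there for $p\in(2,2+\eps)$, with $\eps$ unspecified. That proof combines a Lyapunov--Schmidt reduction, uniform asymptotics near the homoclinic orbit, and convergence to a logarithmic equation. We replace all three by one quantitative form of the monotonicity of the period (Lemma \ref{key}), for whose qualitative form see \cite{Y,BDL}. The change of variables in its proof adapts the one used by Sabatini \cite{S} for Li\'enard equations. Remark \ref{cubic} extends the range to $p\le2\sqrt5$, which includes the cubic equation.

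\smallskip
Section \ref{s2} studies the relaxed level. Theorems \ref{T1}--\ref{T2} are proved in Section \ref{s3}, and Theorems \ref{T3}, \ref{T4}, \ref{T5} in Sections \ref{s4}, \ref{s5}, \ref{s6}. Apart from textbook facts on $H^1$ and on ODEs, we use only the Poincar\'e--Miranda theorem \cite{Mi}: a continuous map from a rectangle to $\R^2$ has a zero if its $i$-th component has opposite signs on the two sides orthogonal to the $i$-th axis, for $i=1,2$.

\medskip
\noindent{\bf Notation.} We write $Q_\lambda(v):=\|v'\|_2^2+\lambda\|v\|_2^2$, $r:=p/(p-2)>1$ and $F(t):=t^2/2-t^p/p$. The indices $p,\lambda$ are dropped when they are fixed.

\section{Preliminaries}\label{s2}

For $v\in H^1(\G)\setminus\{0\}$ set
\begin{equation}\label{I}
I_{p,\lambda}(v):=\max_{t\ge0}J_{p,\lambda}(tv)=\frac1{2r}\left(\frac{Q_\lambda(v)^+}{\|v\|_p^2}\right)^r.
\end{equation}
The maximum is attained only at $n(v):=(Q_\lambda(v)^+/\|v\|_p^p)^{1/(p-2)}$, which may be zero. On $\SSS:=\{u\in H^1(\G):u^\pm\ne0\}$ define
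\[
\Phi_{p,\lambda}(u):=I_{p,\lambda}(u^+)+I_{p,\lambda}(u^-)=\max_{s,t\ge0}J_{p,\lambda}(su^++tu^-),\qquad c_p(\lambda):=\inf_{\SSS}\Phi_{p,\lambda}\ge0,
\]
and let $\hat u:=n(u^+)u^++n(u^-)u^-$ be the maximum point. The value $\Phi(u)$ does not change when $u^+$ and $u^-$ are multiplied by positive constants. If $u\in\NN^{nod}_{p,\lambda}$, then $\hat u=u$ and $\Phi(u)=J(u)$. Since $r>1$, \eqref{I} shows that $\Phi_{p,\lambda}(u)$ is $C^1$ in $\lambda$, with
\begin{equation}\label{der}
\partial_\lambda\Phi_{p,\lambda}(u)=\tfrac12\|\hat u\|_2^2.
\end{equation}

\begin{lemma}\label{cpt}
The infimum $c_p(\lambda)$ is attained, and it is continuous in $(p,\lambda)\in(2,\infty)\times\R$.
\end{lemma}

\begin{proof}
As an infimum of continuous functions, it is upper semicontinuous. Let $(p_k,\lambda_k)\to(p,\lambda)$, and take $u_k\in\SSS$ with $\|u_k^\pm\|_{p_k}=1$ and $\Phi_{p_k,\lambda_k}(u_k)\le c_{p_k}(\lambda_k)+1/k$. Then $Q_{\lambda_k}(u_k^\pm)$ is bounded above by \eqref{I}, and $\|u_k^\pm\|_2$ is bounded by H\"older's inequality. Thus $(u_k)$ is bounded in $H^1$. Along a subsequence realizing $\liminf c_{p_k}(\lambda_k)$, we have $u_k^\pm\to u^\pm$ uniformly and weakly in $H^1$. Hence $\|u^\pm\|_p=1$ and
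\[
c_p(\lambda)\le\Phi_{p,\lambda}(u)\le\liminf c_{p_k}(\lambda_k).
\]
This proves continuity. A constant sequence $(p_k,\lambda_k)$ gives a minimizer.
\end{proof}

\begin{lemma}\label{EL}
If $u\in\SSS$ and $\Phi_{p,\lambda}(u)=c_p(\lambda)>0$, then $\hat u\in\NN^{nod}_{p,\lambda}$ and $J'_{p,\lambda}(\hat u)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\hat u\in\NN^{nod}_{p,\lambda}$.} Let $v=u^+$ and $z=-u^-$. We must show that $Q(v),Q(z)>0$. If not, we may assume that $Q(v)\le0<Q(z)$, so that $c_p(\lambda)=I(z)$. Since $v$ is not constant, $\lambda<0$. For small $\eps>0$ and for $s>0$, put
\[
\chi:=(\eps-v)^+,\qquad D:=\|\chi'\|_2^2,\qquad w:=s(v-\eps)-z\in\SSS.
\]
Then $w^+=s(v-\eps)^+$ and $w^-=-(z+s\chi)$. Let $\alpha=2|\lambda|\|v\|_1$ and $\beta=|\lambda|\|z\|_1$. Using $((v-\eps)^+)^2\ge v^2-2\eps v$, and $\chi=\eps$ on $\{z>0\}$, we get
\[
Q((v-\eps)^+)\le\alpha\eps-D,\qquad Q(z+s\chi)\le Q(z)+s^2D-2\beta s\eps.
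\]
Choose $s=\beta\eps/\max(D,\alpha\eps)$. Then $Q(w^-)\le Q(z)-\beta s\eps$, while $\|w^-\|_p\ge\|z\|_p$. If $D\ge\alpha\eps$, then $I(w^+)=0$ and $I(w^-)<I(z)$. Otherwise $s=\beta/\alpha$, and \eqref{I} gives $I(w^+)\le C\eps^r$ and $I(w^-)\le I(z)-\eps/C$, with $C$ independent of $\eps$. In both cases $\Phi(w)<c_p(\lambda)$ for small $\eps$, which is absurd.

\emph{Step 2: $J'(\hat u)=0$.} This is a standard argument, cf.\ \cite{LWW}. We may assume $u=\hat u$. Suppose that $J'(u)\varphi<0$ for some $\varphi\in H^1(\G)$, and set $w=su^++tu^-+\eps\varphi$. Fix $\delta\in(0,1)$ such that $J'(w)\varphi<0$ whenever $|s-1|,|t-1|,|\eps|\le\delta$. For $\eps=0$,
\[
J'(w)w^+=(s^2-s^p)\|u^+\|_p^p,\qquad J'(w)w^-=(t^2-t^p)\|u^-\|_p^p.
\]
These satisfy the Poincar\'e--Miranda conditions strictly on $[1-\delta,1+\delta]^2$. Since $w\mapsto w^\pm$ is continuous in $H^1$, for small $\eps>0$ the conditions persist and $w^\pm\neq0$. So $w\in\NN^{nod}_{p,\lambda}$ for some $(s,t)$ in the square, and
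\[
c_p(\lambda)\le\Phi(w)=J(w)<J(su^++tu^-)\le\Phi(u)=c_p(\lambda),
\]
a contradiction.
\end{proof}

Let $b$ be the positive zero of $F$. Set $\Sigma(t):=\int_0^t\sqrt{2F}$ for $t\in[0,b]$, and $S_p:=\Sigma(b)$. Note that $\Sigma(t)\le t^2/2$ and $S_6=\sqrt3\pi/8=\mu_{\R^+}/2$.

\begin{lemma}\label{asy}
Let $\theta:=\frac{p+2}{2(p-2)}$. Then:
\begin{itemize}
\item[(a)] $c_p(\lambda)\ge2S_p\lambda^\theta$ for every $\lambda>0$;
\item[(b)] $\liminf_{\lambda\to+\infty}\big(c_6(\lambda)-\lambda\mu_\G^{nod}/2\big)\ge0$;
\item[(c)] $\limsup_{\lambda\to+\infty}c_6(\lambda)/\lambda\le\mu_\G^{nod}/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in\SSS$, and let $v$ be $u^+$ or $-u^-$. Writing $v(x)=\lambda^{1/(p-2)}V(\sqrt\lambda x)$, with $V$ defined on the dilated graph $\sqrt\lambda\,\G$, we have $I_{p,\lambda}(v)=\lambda^\theta I_{p,1}(V)$. After multiplying $v$ by a constant, we may assume $\max V=b$. Then $F(V)\ge0$, and the Modica--Mortola inequality \cite{Mo} reads
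\begin{equation}\label{MM}
e:=\tfrac12V'^2+F(V)\ge|(\Sigma(V))'|,\qquad\text{while}\qquad I_{p,1}(V)\ge J_{p,1}(V)=\int e.
\end{equation}

(a) Integrating along a simple path from a maximum point of $V$ to a zero gives $I_{p,1}(V)\ge S_p$.

(b) Let $p=6$, so that $\theta=1$. We claim that there are $C,\gamma>0$, depending only on $\G$, such that
\begin{equation}\label{two}
I_{6,1}(V)\ge2S_6-Ce^{-\gamma\sqrt\lambda}\quad\text{if $v$ vanishes at all vertices of degree one}.
\end{equation}
This applies to both parts of $u$ if there is no pendant, and to at least one part if there is one pendant. Estimating the remaining parts as in (a), we obtain (b).

To prove \eqref{two}, we may assume $I_{6,1}(V)\le2S_6$. Since $F(t)\ge t^2/3$ on $[0,1]$, we have $2S_6\ge J_{6,1}(V/b)\ge\|V\|_2^2/(3b^2)$. Hence $|\{V>1\}|\le C_0:=6b^2S_6$.

Let $R$ be half the length of the shortest edge of $\sqrt\lambda\,\G$. A maximum point of $V$ is not a vertex of degree one. It is therefore the origin of two non-overlapping paths, each of which either ends at a vertex of degree one or has length $R$. A path of the first kind contributes at least $S_6$ to $\int e$. Identify a path of the second kind with $[0,R]$, and let $y(x):=S_6-\int_0^xe$. By \eqref{MM}, $y\le\Sigma(V)\le V^2/2$. Thus $y$ is non-increasing, and $y'\le-V^2/3\le-2y/3$ a.e.\ on $\{V\le1\}$. It follows that $y(R)\le S_6e^{-2(R-C_0)/3}$. The path contributes $S_6-y(R)$, and $R$ is proportional to $\sqrt\lambda$, so \eqref{two} follows.

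(c) The soliton $\phi(x)=3^{1/4}(\cosh2x)^{-1/2}$ satisfies $\phi'^2=2F(\phi)$ and $\phi'(0)=0$. On $\R^+$ we thus have $I_{6,1}(\phi)=J_{6,1}(\phi)=S_6$. The compactly supported function $\phi_\eta=(\phi-\eta)^+$ then has $I_{6,1}(\phi_\eta)=S_6+o(1)$ on $\R^+$ as $\eta\to0^+$, and twice this value on $\R$. Choose two distinct points $x_\pm\in\G$, taking vertices of degree one as long as there are any, and interior points of edges otherwise. Test $c_6(\lambda)$ with
\[
\phi_\eta\big(\sqrt\lambda\operatorname{dist}(\cdot,x_+)\big)-\phi_\eta\big(\sqrt\lambda\operatorname{dist}(\cdot,x_-)\big),
\]
and let first $\lambda\to+\infty$, then $\eta\to0^+$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T2}}\label{s3}

Set $f_\mu(\lambda):=c_p(\lambda)-\lambda\mu/2$. This function is continuous, and it tends to $+\infty$ as $\lambda\to-\infty$ because $c_p\ge0$. A sign-changing solution $w$ of \eqref{nls} with frequency $\nu$ belongs to $\NN^{nod}_{p,\nu}$, so
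\begin{equation}\label{low}
E_p(w)=\Phi_{p,\nu}(w)-\nu\mu/2\ge f_\mu(\nu).
\end{equation}

\begin{proposition}\label{min}
Let $\lambda$ be a global minimum point of $f_\mu$. Then nodal action ground states at frequency $\lambda$ exist, all of them are least energy nodal normalized solutions of mass $\mu$, and $\EE_p^{nod}(\mu)=f_\mu(\lambda)$.
\end{proposition}

\begin{proof}
Let $u$ be any minimizer of $\Phi_{p,\lambda}$. For every $\nu\in\R$,
\[
\Phi_{p,\nu}(u)-\nu\mu/2\ge f_\mu(\nu)\ge f_\mu(\lambda)=\Phi_{p,\lambda}(u)-\lambda\mu/2.
\]
The left-hand side is thus minimal at $\nu=\lambda$, and \eqref{der} gives $\|\hat u\|_2^2=\mu$. In particular $\hat u\ne0$, so $c_p(\lambda)>0$. By Lemma \ref{EL}, $\hat u$ is a sign-changing solution of \eqref{nls}. Its energy is $f_\mu(\lambda)$, which is the least possible by \eqref{low}.

Moreover $\hat u\in\NN^{nod}_{p,\lambda}$, so the minimum of $J=\Phi$ on this set is $c_p(\lambda)$. Hence every nodal action ground state $v$ at frequency $\lambda$ minimizes $\Phi_{p,\lambda}$, and the above applies to $v=\hat v$.
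\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In cases (i) and (ii), $f_\mu(\lambda)\to+\infty$ as $\lambda\to+\infty$, by Lemma \ref{asy}(a) (where $\theta>1$) and (b) respectively. In case (iii), $\inf f_\mu<0\le\liminf_{\lambda\to+\infty}f_\mu(\lambda)$ by \eqref{low} and Lemma \ref{asy}(b). So $f_\mu$ has a global minimum, and Proposition \ref{min} gives existence.

If $w$ attains $\EE^{nod}_p(\mu)=\min f_\mu$ and has frequency $\nu$, then \eqref{low} forces $f_\mu(\nu)=\min f_\mu$ and $\Phi_{p,\nu}(w)=c_p(\nu)$. Thus $w$ is a nodal action ground state, and Proposition \ref{min} applies at $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $f(\lambda):=c_6(\lambda)-\lambda\mu_\G^{nod}/2$. By \eqref{low}, $f(\lambda_0)<0$ for some $\lambda_0$. By Lemma \ref{asy}(b), $f(\lambda_1)>f(\lambda_0)$ for some $\lambda_1>\max(\lambda_0,1)$. By Lemma \ref{asy}(c), for some large $\lambda_2>\lambda_1$ the slope of $f$ between $\lambda_0$ and $\lambda_2$ is smaller than its slope between $\lambda_0$ and $\lambda_1$. Adding back the linear term, we get
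\begin{equation}\label{chord}
\frac{c_p(\lambda_2)-c_p(\lambda_0)}{\lambda_2-\lambda_0}<\frac{c_p(\lambda_1)-c_p(\lambda_0)}{\lambda_1-\lambda_0}
\end{equation}
for $p=6$. By Lemma \ref{cpt}, \eqref{chord} holds for all $p$ in some interval $[p_\G,6)$.

Fix such a $p$. By \eqref{chord}, $f_\mu(\lambda_1)$ lies strictly above the chord of $f_\mu$ over $[\lambda_0,\lambda_2]$. So $\lambda_1$ is not a global minimum point of $f_\mu$ for any $\mu$. The functions
\[
m_-(\mu):=\min_{\lambda\le\lambda_1}f_\mu(\lambda),\qquad m_+(\mu):=\min_{\lambda\ge\lambda_1}f_\mu(\lambda)
\]
are finite and concave on $(0,\infty)$, hence continuous. By \eqref{I}, $c_p(\lambda)=0$ for very negative $\lambda$, so $\limsup_{\mu\to0}m_-(\mu)\le0$. By Lemma \ref{asy}(a), $m_+(\mu)\ge S_p$ for $\mu\le2S_p$. For large $\mu$, instead,
\[
m_+(\mu)\le c_p(\lambda_2)-\lambda_2\mu/2<-\lambda_1\mu/2\le m_-(\mu).
\]
Therefore $m_-(\mu_p)=m_+(\mu_p)$ for some $\mu_p>0$. Then $f_{\mu_p}$ has a global minimum point on each side of $\lambda_1$, and Proposition \ref{min} provides the two solutions.
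\end{proof}

\section{On the hypothesis of Theorem \ref{T2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\mu:=\mu_\G^{nod}=2\mu_\R$. Let $u=1$ on $\G_1$ and $u=-1$ on $\G_2$. Let $u$ be affine on $e_1$ and $e_2$, and zero at their common vertex and on the rest of $\G$. For $\lambda=6/\ell^2$,
\[
Q_\lambda(u^\pm)\le\frac1\ell+\frac6{\ell^2}\Big(\frac\ell3+\frac\ell5\Big)=\frac{21}{5\ell},\qquad\|u^\pm\|_6^6\ge\frac\ell7.
\]
By \eqref{I},
\[
I_{6,\lambda}(u^\pm)\le\frac{\sqrt7}3\Big(\frac{21}5\Big)^{3/2}\frac1{\ell^2}<\frac8{\ell^2}<\frac{3\mu_\R}{\ell^2}=\frac{\lambda\mu}4.
\]
Hence $f_\mu(\lambda)<0$. By Lemma \ref{asy}(b), $f_\mu$ attains a negative minimum, and by Proposition \ref{min} this minimum is $\EE_6^{nod}(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{s5}

We follow \cite[Section 5]{DG}. By Theorem \ref{T1}, a least energy nodal normalized solution $u$ exists and is a nodal action ground state. Its zeros are simple, and there is only one. Otherwise its restriction to two adjacent nodal intervals, extended by zero, would be an element of $\NN^{nod}_{p,\lambda}$ with smaller action $J=\|\cdot\|_p^p/(2r)$.

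Up to sign, $a:=u(0)>0$. With $\xi:=\lambda a^{2-p}$, the first integral of the equation is
\[
u'^2=a^pD_\xi(|u|/a),\qquad D_\xi(s):=\tfrac2p(1-s^p)-\xi(1-s^2).
\]
Evaluating at the zero gives $\xi<2/p$, so $D_\xi(s)$ has the sign of $1-s$. Thus $u$ decreases from $a$ to $-a$ and is odd about $1/2$. Setting $T_k(\xi):=\int_0^1s^kD_\xi(s)^{-1/2}ds$, we find
\[
\tfrac12=a^{1-p/2}T_0(\xi),\qquad\mu=2a^{3-p/2}T_2(\xi)=2\big(2T_0(\xi)\big)^{\frac{6-p}{p-2}}T_2(\xi).
\]
Both $T_0$ and $T_2$ are strictly increasing. So $\mu$ determines $\xi$, hence $a$ and $\lambda$, hence $u$.\qed

\section{Proof of Theorem \ref{T5}}\label{s6}

Let $q:=p-2$. For $0<h<h_0:=F(1)$, let $U=U_h$ be the positive, strictly increasing solution of
\begin{equation}\label{U}
U''=U-U^{p-1},\qquad U'^2=2(F(U)-h)\quad\text{on }[0,L],\qquad U'(0)=U'(L)=0.
\end{equation}
It joins the two positive roots of $F=h$. Its length $L=L(h)$ is $C^1$ by the implicit function theorem, since $U''(L)\ne0$. By scaling, the positive, strictly increasing Neumann solutions of $u''+u^{p-1}=\lambda u$ on $[0,1]$, with $\lambda>0$, are exactly the functions $u_h(x)=L^{2/q}U_h(Lx)$. Their mass is
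\[
M(h)=L^{\frac4q-1}N,\qquad N:=\int_0^LU^2dx.
\]
We shall also use
\[
A:=\int_0^LU'^2dx,\qquad B:=\int_0^L\frac{U'^2}{U^2}\,dx,\qquad K:=\int_0^L\frac{dx}{U^2}.
\]
With $t=U(x)$, $A$ and $B$ become the integrals over $t>0$ of $\sqrt{2(F(t)-h)^+}$ against $dt$ and $t^{-2}dt$. Therefore
\begin{equation}\label{AB}
\partial_hA=-L,\qquad\partial_hB=-K.
\end{equation}

\begin{lemma}\label{key}
For every $p>2$, the function $4L-3B$ is decreasing in $h$ and larger than $4\pi/\sqrt q$. In particular,
\[
\partial_hL\le-\tfrac34K,\qquad L>\pi/\sqrt q.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a Li\'enard equation.} By \eqref{U}, the function $w:=U'/U$ satisfies
\begin{equation}\label{w}
w^2=1-\tfrac2pU^q-2hU^{-2},\qquad w'=1-U^q-w^2=2hU^{-2}-\tfrac qpU^q.
\end{equation}
So $0<w<1$ on $(0,L)$, and $w'$ is strictly decreasing. As $w(0)=w(L)=0$, we have $w'(0)>0>w'(L)$, and $w'$ has a single zero $x_*$. Differentiating $w'=1-U^q-w^2$ and eliminating $U^q$ gives
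\begin{equation}\label{lie}
w''+(2-q)ww'+qw(1-w^2)=0.
\end{equation}

\emph{Step 2: a Riccati equation.} Let a dot denote $d/dt$. For $t\in(0,1)$ put
\[
P(t):=4t-t^3,\qquad g(t):=(2-q)\frac{t(20-3t^2)}{15(4-t^2)^2},
\]
\[
\sigma(t):=\frac{qt(1-t^2)}{P\dot P}-g^2=\frac q{16+\frac{3t^4}{1-t^2}}-g^2.
\]
The function $g$ is chosen so that $\frac d{dt}(P^2g)=(2-q)tP$. Since $g^2$ is non-decreasing, $\sigma$ is strictly decreasing, with $\sigma(0^+)=q/16$. On $(0,L)$ define
\[
m:=\frac{w'}{P(w)}+g(w).
\]
Using $\dot g=((2-q)t-2\dot Pg)/P$ and then \eqref{lie}, we compute
\begin{equation}\label{ric}
m'=\frac{w''+(2-q)ww'}{P}-\dot P\Big(\frac{w'^2}{P^2}+\frac{2gw'}P\Big)=-(4-3w^2)Z,\qquad Z:=m^2+\sigma(w).
\end{equation}

\emph{Step 3: $Z>0$.} At $x_*$ we have $m=g(w)$, so $Z(x_*)>0$. By \eqref{ric},
\[
Z'+2m(4-3w^2)Z=\dot\sigma(w)w'.
\]
The right-hand side is $\le0$ before $x_*$ and $\ge0$ after it. Multiplied by a positive integrating factor, $Z$ is therefore minimal at $x_*$. Hence $Z>0$ on $(0,L)$.

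\emph{Step 4: comparison of orbits.} It follows that $m$ decreases from $+\infty$ to $-\infty$ on $(0,L)$, with $m'<0$. We can thus write $w=\omega_h(m)$ with $\omega_h$ continuous on $\R$, and \eqref{ric} gives
\begin{equation}\label{per}
4L-3B=\int_0^L(4-3w^2)\,dx=\int_\R\frac{dm}{m^2+\sigma(\omega_h(m))}.
\end{equation}
The pair $(m,w)$ determines $w'$, and then $U$ and $h$ by \eqref{w}. So the graphs of the functions $\omega_h$ are pairwise disjoint, hence ordered. By \eqref{w} again,
\[
\max\omega_h^2=\max_{t>0}\big(1-\tfrac2pt^q-2ht^{-2}\big),
\]
which is strictly decreasing in $h$. Therefore $\omega_h(m)$ decreases in $h$ for every $m$. As $\sigma$ is decreasing and the denominator in \eqref{per} is positive, $4L-3B$ decreases in $h$. It exceeds $\int_\R(m^2+q/16)^{-1}dm=4\pi/\sqrt q$. The last assertions follow from \eqref{AB} and $B>0$.
\end{proof}

\begin{proposition}\label{mass}
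If $2<p\le26/7$, then $M$ is strictly decreasing on $(0,h_0)$, and $M>\mu_*:=(\pi^2/q)^{2/q}$.
\end{proposition}

\begin{proof}
Testing the equation in \eqref{U} with $U$, and integrating the first integral, we get
\[
A+N=\int_0^LU^p,\qquad A=N-\frac2p\int_0^LU^p-2hL.
\]
Hence $qN=(p+2)A+2phL$. By \eqref{AB} and Lemma \ref{key},
\begin{equation}\label{dN}
\partial_hN=L+\frac{2p}q\,h\,\partial_hL<L.
\end{equation}
The Cauchy--Schwarz inequality gives $NK\ge L^2$, so $\partial_hL/L\le-\frac34L/N$ by Lemma \ref{key}. Therefore, for $q\le12/7$,
\[
\partial_h\log M=\frac{4-q}q\,\frac{\partial_hL}L+\frac{\partial_hN}N<\Big(1-\frac{3(4-q)}{4q}\Big)\frac LN\le0.
\]
Finally, $M=L^{4/q}N/L>\mu_*N/L$. As $h\to h_0$, $U\to1$ uniformly, so $N/L\to1$. By strict monotonicity, $M>\mu_*$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Ground states exist for $p<6$, by the Gagliardo--Nirenberg inequality and the direct method. If $u$ is one, so is $|u|$. Then $|u|$ solves \eqref{nls}, and it is positive by uniqueness for the Cauchy problem. Since $\|u'\|_2=\||u|'\|_2$, the phase of $u$ is constant, and we may assume $u>0$. Integrating the equation shows that $\lambda>0$.

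If $u$ is not constant, it consists of $n\ge1$ mirror copies of one strictly monotone arc. The function $u(x/n)$ has the same $L^2$ and $L^p$ norms on $[0,1]$, and its Dirichlet integral is $n^{-2}\|u'\|_2^2$. So $n=1$. Up to reflection, $u$ is therefore the constant $\sqrt\mu$ or a function $u_h$ with $M(h)=\mu$.

If $\mu\le\mu_*$, Proposition \ref{mass} leaves only the constant. If $\mu>\mu_*$, the constant is not a ground state, as in \cite{CDS}. Indeed, its frequency is $\mu^{q/2}$, and the constrained second variation in the direction $\cos\pi x$ is $(\pi^2-q\mu^{q/2})/2<0$. Hence $u=u_h$, and $h$ is determined by $\mu$.
\end{proof}

\begin{remark}\label{cubic}
Proposition \ref{mass}, and with it Theorem \ref{T5}, holds for all $p\le2\sqrt5$. Let $y$ be $\log U$ minus its mean on $[0,L]$. Testing \eqref{lie} with $w$ gives $\|w'\|_2^2\le qB$. As $B=-\int yw'\le\|y\|_2\|w'\|_2$, we get $B\le q\|y\|_2^2$. Hence
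\[
NK=\iint\cosh\big(2y(x)-2y(\bar x)\big)\,dx\,d\bar x\ge L^2+4L\|y\|_2^2\ge L^2+\tfrac4qLB.
\]
Integrating the two expressions for $w'$ in \eqref{w} gives $\frac{2p}qhK=L-B$. By the identity in \eqref{dN} and Lemma \ref{key},
\[
LN\,\partial_h\log M\le L^2-\frac34\Big(\frac{4-q}qNK+L(L-B)\Big)\le\Big(1-\frac3q\Big)L^2-\frac34\Big(\frac{4(4-q)}{q^2}-1\Big)LB.
\]
This is negative for $q\le2\sqrt5-2$.
\end{remark}

\end{document}
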